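\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{questions}[theorem]{Questions}
\numberwithin{equation}{section}

\def\D{{\mathbb{D}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\Q{{\mathbb{Q}}}
\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\def\T{{\mathbb{T}}}
\def\UU{{\mathcal{U}}}
\def\e{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Divergence of Taylor polynomials of Abel universal functions]{Abel universal functions: uniform divergence and cluster sets of Taylor polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

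\begin{abstract}
Abel universal functions are the holomorphic functions on the unit disc $\D$ whose dilates approximate every continuous function on every proper compact subset of the unit circle $\T$. Charpentier, Manolaki and Maronikolakis found such functions whose Taylor polynomials tend to $\infty$ almost everywhere on and outside $\T$, and asked whether this can happen at every point of $\T$. We show that it can happen uniformly on $\C\setminus\D$, faster than any prescribed subexponential sequence, and we determine which regular rates of divergence occur. We also describe all possible families of cluster sets of the Taylor polynomials on $\T$. In particular, the sets of points of $\T$ at which the Taylor polynomials of an Abel universal function tend to $\infty$ are exactly the $F_{\sigma\delta}$ sets.
\end{abstract}

\maketitle

\section{Introduction}

A function $f(z)=\sum_k a_kz^k$ in the space $H(\D)$ of holomorphic functions on the unit disc gives rise to two natural families of continuous functions on the unit circle $\T$: its dilates $f_r(z)=f(rz)$, $0\le r<1$, and its Taylor polynomials $S_n(f)(z)=\sum_{k=0}^na_kz^k$. This paper is about how the second family can behave when the first one is as rich as possible.

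\begin{definition*}[Abel universal function]
We call $f\in H(\D)$ \emph{Abel universal}, and write $f\in\UU_A(\D)$, if $\{f_r:0\le r<1\}$ is dense in $C(K)$ for every compact set $K\subsetneq\T$.
\end{definition*}

Charpentier \cite{Ch} proved that these functions form a residual subset of $H(\D)$. So do the universal Taylor series of Nestoridis \cite{Ne}. Hence, for a typical Abel universal function $f$, the sequence $(S_n(f)(z))_n$ is dense in $\C$ at every point $z\notin\D$. For an arbitrary $f\in\UU_A(\D)$, this sequence is at least unbounded at every $\zeta\in\T$, because $f(r\zeta)$ is an average of its terms (see \cite{CMM}). Charpentier and Mouze \cite{ChMo} showed that it can fail to be dense at a given point of $\T$. Charpentier, Manolaki and Maronikolakis \cite[Theorem 1.1]{CMM}, using results of \cite{KM,KMN} for the exterior of the disc, then constructed Abel universal functions for which $S_n(f)\to\infty$ in each of the following senses:
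\begin{itemize}
\item at every point of a prescribed countable subset of $\T$;
\item almost everywhere on $\T$ and almost everywhere on $\C\setminus\overline\D$;
\item locally in capacity on $\C\setminus\overline\D$.
\end{itemize}
They left three questions open at the end of \cite[Section 4]{CMM}. Must $(S_n(f)(\zeta))_n$ be dense for at least one $\zeta\in\T$? Can $S_n(f)$ tend to $\infty$ everywhere on $\T$? Failing that, can it do so on any prescribed set of first category?

We remove all the exceptional sets from their theorem, find the possible rates of divergence, and determine the possible cluster sets on $\T$.

\begin{theorem}[Theorems \ref{thm-unif} and \ref{thm-rates}, Corollaries \ref{cor-cluster} and \ref{cor-sets}]\label{thm-main}
\leavevmode
\begin{itemize}
\item[(a)] There exists $f\in\UU_A(\D)$ such that $S_n(f)\to\infty$ uniformly on $\C\setminus\D$. More precisely, given any sequence $(\sigma_n)_n$ in $(0,1)$ that tends to $1$, there exists $f\in\UU_A(\D)$ such that
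\[
|S_n(f)(z)|\ge\left(|z|/\sigma_n\right)^n\quad\text{for all }n\ge0\text{ and }|z|\ge\sigma_n.
\]
\item[(b)] Let $(\psi_n)_n$ be positive and non-decreasing, with $\psi_{n+1}-\psi_n\to0$. There exists $f\in\UU_A(\D)$ such that
\begin{equation}\label{eq-rate}
\log|S_n(f)(z)|=n\log|z|+(1+o(1))\psi_n\quad\text{uniformly for }|z|\ge1
\end{equation}
if and only if $\psi_n/\log n\to\infty$ and $\sum_{n\ge1}\psi_n/n^2=\infty$.
\item[(c)] For every sequence $(g_j)_j$ in $C(\T)$ there exists $f\in\UU_A(\D)$ such that, at every $\zeta\in\T$, the cluster set of $(S_n(f)(\zeta))_n$ is the union of $\{\infty\}$ and the cluster set of $(g_j(\zeta))_j$.
\item[(d)] A set $E\subset\T$ is equal to $\{\zeta\in\T:S_n(f)(\zeta)\to\infty\}$ for some $f\in\UU_A(\D)$ if and only if it is an $F_{\sigma\delta}$ set.
\end{itemize}
\end{theorem}

Part (a) answers the first question negatively and the other two affirmatively. Both the region and the rate in (a) are best possible (Remark \ref{rem-opt}). Part (c) says that the presence of $\infty$ is the only constraint that Abel universality places on the cluster sets of the Taylor polynomials on $\T$.

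Parts (a) and (b) are proved in Section \ref{sec-outside}. The function $f$ is assembled from long blocks of the Taylor series of rotations of a single function $F$, which has increasing coefficients and is continuous on $\overline\D\setminus\{1\}$. The Enestr\"om--Kakeya argument keeps the partial sums large, while Levinson's uniqueness theorem produces universality through a comparatively small change of the coefficients. The role of the series $\sum\psi_n/n^2$ in the growth of universal Taylor series goes back to Melas, Nestoridis and Papadoperakis \cite{MNP} and Melas \cite{Me}. The growth of Abel universal functions, including approximation in weighted $\ell^1$ spaces, was studied in \cite{Ch}. Lemmas \ref{lem-approx} and \ref{lem-ingham} are versions of known facts of this kind, proved here in the form that we need.

Parts (c) and (d) are proved in Section \ref{sec-circle} by a different method. Correcting the coefficients one at a time is an idea from \cite{ChMo,CMM}; Lemma \ref{lem-avoid} makes it work at all points of $\T$ at once. We also add polynomials that are small on a given set but have large partial sums. Charpentier and Maronikolakis \cite{ChMa}, who credit the idea to Mouze, used such polynomials to control partial sums at the single point $1$. Section \ref{sec-further} contains an application to the maximum modulus, which answers a further question from \cite{CMM}.

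\section{Notation and main definitions}\label{sec-notation}

We write $\N=\{0,1,2,\dots\}$, and $\|\cdot\|_K$ is the supremum norm on $K$. The \emph{cluster set} of a complex sequence is the set of its subsequential limits in $\C\cup\{\infty\}$. Throughout, $\rho=(r_n)_{n\ge0}$ is an arbitrary strictly increasing sequence in $(0,1)$ with limit $1$. All our examples will lie in the following subclass of $\UU_A(\D)$, which comes from \cite{Ch}.

\begin{definition}
A function $f\in H(\D)$ belongs to $\UU_A(\D,\rho)$ if, for every compact set $K\subsetneq\T$, each $\vp\in C(K)$ is the uniform limit on $K$ of a subsequence of $(f_{r_n})_n$.
\end{definition}

Consider the pairs formed by a proper closed arc of $\T$ whose endpoints are roots of unity and a polynomial with coefficients in $\Q+i\Q$. We fix a sequence $(K_j,\vp_j)_{j\ge0}$ in which each such pair occurs infinitely often. Two consequences of Mergelyan's theorem will be used repeatedly.
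\begin{itemize}
\item[(M1)] If $f\in H(\D)$ and $\|f_{R_j}-\vp_j\|_{K_j}\to0$ for some subsequence $(R_j)_j$ of $\rho$, then $f\in\UU_A(\D,\rho)$.
\item[(M2)] Let $0<r<R\le1$, let $K\subsetneq\T$ be compact, and let $g\in C(RK)$, $t\in\N$ and $\e>0$. There is a polynomial $h$ divisible by $z^t$ such that $\|h\|_{r\overline\D}\le\e$ and $\|h-g\|_{RK}\le\e$.
\end{itemize}
For (M2), approximate the function equal to $0$ on $r\overline\D$ and to $z^{-t}g$ on $RK$, and multiply by $z^t$.

The main construction depends on a weight of the following kind.

\begin{definition}
A \emph{weight} is a non-decreasing sequence $(W_k)_{k\ge0}$ such that $W_0\ge1$ and $\sum_{k\ge1}k^{-2}\log W_k=\infty$. It is \emph{admissible} if the series
\begin{equation}\label{eq-F}
F(z)=\sum_{k\ge0}(k+1)W_kz^k
\end{equation}
converges in $\D$ and its sum extends continuously to $\overline\D\setminus\{1\}$.
\end{definition}

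\section{Uniform divergence of Taylor polynomials outside the disc}\label{sec-outside}

Our first goal is the following theorem. Taking $\sigma_n=\exp(-1/\sqrt{n+1})$ in it gives uniform divergence to $\infty$ on $\C\setminus\D$.

\begin{theorem}\label{thm-unif}
Let $(\sigma_n)_n$ be a sequence in $(0,1)$ that tends to $1$. There exists $f\in\UU_A(\D,\rho)$ such that $|S_n(f)(z)|\ge(|z|/\sigma_n)^n$ whenever $n\in\N$ and $|z|\ge\sigma_n$.
\end{theorem}

We rely on a classical uniqueness theorem.

\begin{theorem}[{Levinson \cite{Le}; see \cite[Chapter VII, Section A]{Ko}}]\label{thm-lev}
Let $\nu$ be a finite complex Borel measure on $\R$ such that
\[
\int_1^\infty\frac{\log|\nu|((x,\infty))}{x^2}\,dx=-\infty.
\]
If the Fourier transform of $\nu$ vanishes on an interval of positive length, then $\nu=0$.
\end{theorem}

\begin{lemma}\label{lem-approx}
Let $(W_k)_k$ be a weight, $K\subsetneq\T$ a compact set, $t\in\N$ and $\e>0$. The polynomials $\sum_{k\ge t}b_kz^k$ with $\sum_k|b_k|/W_k\le\e$ are dense in $C(K)$.
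\end{lemma}

\begin{proof}
These polynomials form a convex balanced set. If it is not dense, the Hahn--Banach theorem gives a non-zero complex measure $\mu$ on $K$ with $|\int Q\,d\mu|\le1$ for all its elements $Q$. Put $c_k=\int\zeta^k\,d\mu(\zeta)$ for $k\in\Z$. Then $c_{k_0}\ne0$ for some $k_0$, and the choice $Q=\e W_kz^k$ shows that $|c_k|\le1/(\e W_k)$ for $k\ge t$.

Let $\chi(\theta)=\sum_{k\in\Z}\chi_ke^{ik\theta}$ be a smooth non-negative function with mean $1$, supported in $[-\delta,\delta]+2\pi\Z$. If $\delta$ is small enough, then $\chi_{k_0}\neq0$ and, since $K\ne\T$, the function
\[
\int\chi(\theta+s)\,d\mu(e^{is})=\sum_{k\in\Z}\chi_kc_ke^{ik\theta}
\]
vanishes on an interval. This function is the Fourier transform of the non-zero finite measure $\nu$ that has mass $\chi_kc_k$ at each $k\in\Z$. For $x\ge t$ we have $|\nu|((x,\infty))\le C/W_{\lfloor x\rfloor}$, where $C=\e^{-1}\sum_k|\chi_k|$. This contradicts Theorem \ref{thm-lev}.
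\end{proof}

The next lemma is a quantitative form of the Enestr\"om--Kakeya theorem.

\begin{lemma}\label{lem-EK}
If $0\le t\le n$ and $0<V_t\le V_{t+1}\le\dots\le V_n$, then
\[
\Big|\sum_{k=t}^n(k+1)V_k\zeta^k\Big|\ge\frac{V_n}{2},\quad\zeta\in\T.
\]
\end{lemma}

\begin{proof}
Put $c_k=(k+1)V_k$, $P(\zeta)=\sum_{k=t}^nc_k\zeta^k$ and $q=n/(n+1)$. Then $c_k\le qc_{k+1}$ for $t\le k<n$, and
\[
(\zeta-q)P(\zeta)=c_n\zeta^{n+1}-\sum_{k=t}^{n-1}(qc_{k+1}-c_k)\zeta^{k+1}-qc_t\zeta^t.
\]
By the triangle inequality, the modulus of the right-hand side is at least its value at $\zeta=1$. That value is $(1-q)P(1)\ge(1-q)c_n=V_n$. Since $|\zeta-q|\le2$, the lemma follows.
\end{proof}

We now come to the main construction.

\begin{prop}\label{prop-main}
Let $(W_k)_k$ be an admissible weight. There exists $f=\sum_ka_kz^k$ in $\UU_A(\D,\rho)$ such that, for every $n\in\N$,
\begin{itemize}
\item[(i)] $|a_n|\le5(n+1)^4W_n$;
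\item[(ii)] $|S_n(f)(z)|\ge W_n|z|^n$ for every $z\ne0$ that satisfies $W_{k-1}\le|z|W_k$ for $1\le k\le n$, and in particular for $|z|\ge1$.
\end{itemize}
\end{prop}

\begin{proof}
Choose points $\zeta_j\in\T\setminus K_j$. We shall define integers $0=t_0<t_1<\cdots$ and complex numbers $b_k$, and set
\begin{equation}\label{eq-ak}
a_k=\lambda_j(k+1)W_k\zeta_j^{-k}+b_k\quad(t_j\le k<t_{j+1}),\qquad\text{where }\lambda_j=4(t_j+1)^3.
\end{equation}
They will satisfy
\begin{equation}\label{eq-constraints}
t_{j+1}>\lambda_j\quad\text{and}\quad\sum_{t_j\le k<t_{j+1}}\frac{|b_k|}{W_k}\le2^{-j-1}.
\end{equation}

Suppose that $t_j$ and the $a_k$ with $k<t_j$ are known. The function
\[
F_j(z)=\sum_{k<t_j}a_kz^k+\lambda_j\sum_{k\ge t_j}(k+1)W_k(z/\zeta_j)^k
\]
differs from $\lambda_jF(z/\zeta_j)$ by a polynomial, so it extends continuously to $\overline\D\setminus\{\zeta_j\}$. Lemma \ref{lem-approx} provides a polynomial $Q_j=\sum_{k\ge t_j}b_{k,j}z^k$ such that
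\[
\sum_k|b_{k,j}|/W_k\le2^{-j-1}\quad\text{and}\quad\|F_j+Q_j-\vp_j\|_{K_j}<2^{-j}.
\]
The function $F_j+Q_j$ is uniformly continuous on $\{r\zeta:0\le r\le1,\ \zeta\in K_j\}$. So there is a term $R_j$ of $\rho$, larger than those chosen before, with
\begin{equation}\label{eq-Rj}
\|(F_j+Q_j)_{R_j}-\vp_j\|_{K_j}<2^{-j}.
\end{equation}
Since \eqref{eq-F} converges in $\D$, we can then choose $t_{j+1}>\max\{t_j,\lambda_j,\deg Q_j\}$ so that
\begin{equation}\label{eq-tail}
\sum_{k\ge t_{j+1}}9(k+1)^4W_kR_j^k<2^{-j}.
\end{equation}
We put $b_k=b_{k,j}$ for $t_j\le k<t_{j+1}$, which completes the induction.

In \eqref{eq-ak} we have $\lambda_j\le4(k+1)^3$ and $|b_k|\le W_k$. This gives (i), and hence $f\in H(\D)$. The $k$-th coefficient of $f-(F_j+Q_j)$ vanishes for $k<t_{j+1}$ and has modulus at most $9(k+1)^4W_k$ otherwise. Thus \eqref{eq-Rj} and \eqref{eq-tail} yield $\|f_{R_j}-\vp_j\|_{K_j}<2^{1-j}$, and $f\in\UU_A(\D,\rho)$ by (M1).

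Finally, let $n$ and $z$ be as in (ii), and let $t_j\le n<t_{j+1}$. The numbers $V_k=W_k|z|^k$ are non-decreasing for $0\le k\le n$. Using \eqref{eq-ak}, we split $S_n(f)(z)$ into three parts. By Lemma \ref{lem-EK},
\[
\Big|\lambda_j\sum_{k=t_j}^n(k+1)W_k(z/\zeta_j)^k\Big|\ge2(t_j+1)^3V_n.
\]
By \eqref{eq-constraints}, $\lambda_i\le t_j$ for $i<j$, so the corresponding terms of the earlier blocks contribute at most $\sum_{k<t_j}t_j(k+1)V_k\le t_j^3V_n$. Also, $\sum_{k\le n}|b_k||z|^k\le V_n\sum_k|b_k|/W_k\le V_n$. Therefore
\[
|S_n(f)(z)|\ge\big(2(t_j+1)^3-t_j^3-1\big)V_n\ge V_n.\qedhere
\]
\end{proof}

It remains to produce admissible weights that grow as fast as we wish.

\begin{proof}[Proof of Theorem \ref{thm-unif}]
For $k\ge1$, put
\[
\delta_k=\frac1{\log(k+2)}+\sup_{i\ge k}\Big(\frac1{\sigma_i}-1\Big),\qquad p_k=\lceil2(k+1)\delta_k\rceil.
\]
Then $\delta_k$ decreases to $0$, $p_k\to\infty$ and $p_k=o(k)$. For $m\ge1$, let
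\[
\eta_m=\sup\Big\{\frac{m+1}{k+m}:\ k\ge1,\ p_k\ge m\Big\}\in(0,1].
\]
When $m$ is large, every $k$ in this supremum is large, and $(m+1)/(k+m)\le(p_k+1)/k$. Hence $\eta_m\to0$, and
\[
F(z)=\sum_{m\ge0}\frac{\eta_1\cdots\eta_m}{(1-z)^{m+2}}
\]
is holomorphic on $\C\setminus\{1\}$. Its Taylor series has the form \eqref{eq-F} with
\[
W_k=\sum_{m\ge0}\tau_{m,k},\qquad\tau_{m,k}=\frac{\eta_1\cdots\eta_m}{k+1}\binom{k+m+1}{m+1}.
\]
In particular, $W_0\ge\tau_{0,0}=1$. For $k\ge1$ we have
\[
\frac{\tau_{m,k}}{\tau_{m,k-1}}=1+\frac m{k+1}\quad(m\ge0),\qquad
\frac{\tau_{m,k-1}}{\tau_{m-1,k-1}}=\eta_m\frac{k+m}{m+1}\ge1\quad(1\le m\le p_k).
\]
Pairing $m$ with $p_k-m$ for $0\le m\le p_k$, we see from the second relation that $\sum_{m\ge0}(m-p_k/2)\tau_{m,k-1}\ge0$. The first relation then gives
\[
W_k-W_{k-1}=\frac1{k+1}\sum_{m\ge0}m\,\tau_{m,k-1}\ge\frac{p_k}{2(k+1)}W_{k-1}\ge\delta_kW_{k-1}.
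\]
So $(W_k)_k$ is increasing and $W_n\ge(1+\delta_n)^n$ for $n\ge1$. As $\delta_n\ge1/\log(n+2)$, it is an admissible weight. Moreover $W_n\ge\sigma_n^{-n}$ for all $n$, and for $1\le k\le n$ and $|z|\ge\sigma_n$ we have $|z|W_k\ge\sigma_n(1+\delta_n)W_{k-1}\ge W_{k-1}$. The theorem now follows from Proposition \ref{prop-main}.
\end{proof}

\begin{remark}\label{rem-opt}
Let $f\in H(\D)$ be any function other than a polynomial. Since $\limsup_n|a_n|^{1/n}\le1$, we have $\|S_n(f)\|_\T\le e^{o(n)}$. For each fixed $\sigma<1$, Hurwitz's theorem shows that the number of zeros of $S_n(f)$ in $\sigma\overline\D$ stays bounded, so $S_n(f)$ has zeros outside this disc for all large $n$. Thus neither the rate nor the region in Theorem \ref{thm-unif} can be improved, even if Abel universality is dropped.
\end{remark}

We next ask how slowly the Taylor polynomials can diverge, and whether the rate can be prescribed. The following theorem shows, for instance, that $\psi_n\sim n/\log n$ can occur in \eqref{eq-rate}, whereas $\psi_n\sim n/\log^2n$ cannot.

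\begin{theorem}\label{thm-rates}
Let $(\psi_n)_{n\ge0}$ be positive and non-decreasing, with $\psi_{n+1}-\psi_n\to0$. The following are equivalent:
\begin{itemize}
\item[(a)] $\psi_n/\log n\to\infty$ and $\sum_{n\ge1}\psi_n/n^2=\infty$;
\item[(b)] some $f\in\UU_A(\D,\rho)$ satisfies \eqref{eq-rate};
\item[(c)] some $f\in\UU_A(\D)$ satisfies \eqref{eq-rate}.
\end{itemize}
\end{theorem}

For the necessity of (a), we use the classical infinite convolution of Ingham \cite{In}.

\begin{lemma}\label{lem-ingham}
Let $(\psi_n)_n$ be positive and non-decreasing, with $\sum_{n\ge1}\psi_n/n^2<\infty$. If $f=\sum_na_nz^n\in H(\D)$ and $a_n=O(e^{\psi_n})$, then $f\notin\UU_A(\D)$.
\end{lemma}

\begin{proof}
Put $\Psi_n=\psi_n+2\log(n+1)$ and $q_j=\min\{n\ge1:\Psi_n\ge j\}$ for $j\ge1$. For $n\ge1$, exactly $\lfloor\Psi_n\rfloor$ indices $j$ satisfy $q_j\le n$. Hence
\[
\sum_j\frac1{q_j}\le\sum_j\sum_{n\ge q_j}\frac1{n^2}\le\sum_{n\ge1}\frac{\Psi_n}{n^2}<\infty.
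\]
Choose $J$ with $\sum_{j>J}e/q_j\le1$, and let $X=\sum_{j>J}(e/q_j)X_j$, where the $X_j$ are independent and uniformly distributed on $[-1,1]$. Then $|X|\le1$ and, for $n\ge1$,
\[
|\mathbb E\,e^{inX}|=\prod_{j>J}\Big|\frac{\sin(en/q_j)}{en/q_j}\Big|\le e^{J+1-\Psi_n},
\]
because each factor with $q_j\le n$ is at most $1/e$. It follows that $\mathbb E\,f(re^{iX})=\sum_na_nr^n\,\mathbb E\,e^{inX}$ is bounded for $0\le r<1$. So the dilates of $f$ cannot approximate large constants on the arc $\{e^{i\theta}:|\theta|\le1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rates}]
(a)$\Rightarrow$(b). Put $d_m=(m+1)^{-1}+\sup_{i\ge m}(\psi_{i+1}-\psi_i)$, so that $d_m\to0$. Let $N_0=0$ and $N_m=\lfloor\psi_m/\sqrt{d_m}\rfloor$ for $m\ge1$, and consider
\[
G(z)=\sum_{m\ge0}e^{\psi_m}z^m\Big(\frac{1+z}2\Big)^{N_m}.
\]
Fix $\delta\in(0,1)$. On the set $\{|z|\le1,\ |z-1|\ge\delta\}$ we have $|(1+z)/2|^2\le1-\delta^2/4$. Since $N_m/\psi_m\to\infty$, the $m$-th term is bounded there by $e^{-\psi_m}\le m^{-2}$ for all large $m$. Thus $G$ is holomorphic on $\D$ and continuous on $\overline\D\setminus\{1\}$. Its Taylor coefficients $\gamma_i$ are non-negative, and $\gamma_0\ge1$. The function $F(z)=G(z)/(1-z)^2$ has the form \eqref{eq-F} with the non-decreasing sequence
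\[
W_k=\sum_{i=0}^k\gamma_i\Big(1-\frac i{k+1}\Big).
\]
The $m$-th term of $G$ involves only the powers $z^m,\dots,z^{m+N_m}$, and its coefficients add up to $e^{\psi_m}$. Therefore
\[
\frac{e^{\psi_m}}{k+1}\le W_k\le(k+1)e^{\psi_k}\quad\text{whenever }m+N_m\le k.
\]
Take for $m$ the largest such integer. Then $m\to\infty$ as $k\to\infty$, and $k<m+1+N_{m+1}$, so
\[
\psi_k\le\psi_{m+1}+d_{m+1}N_{m+1}\le\big(1+\sqrt{d_{m+1}}\big)\psi_{m+1}=(1+o(1))\psi_m.
\]
As $\log k=o(\psi_k)$, we conclude that $\log W_k\sim\psi_k$. In particular $(W_k)_k$ is an admissible weight. The function given by Proposition \ref{prop-main} satisfies
\[
W_n|z|^n\le|S_n(f)(z)|\le5(n+1)^5W_n|z|^n,\quad|z|\ge1,
\]
which implies \eqref{eq-rate}.

The implication (b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). Letting $z\to\infty$ in \eqref{eq-rate}, and using Parseval's identity on $\T$, we obtain
\begin{equation}\label{eq-parseval}
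|a_n|=e^{(1+o(1))\psi_n}\quad\text{and}\quad\sum_{k\le n}|a_k|^2=e^{(2+o(1))\psi_n}.
\end{equation}
Lemma \ref{lem-ingham}, applied to $(2\psi_n)_n$, shows that $\sum\psi_n/n^2=\infty$. Now suppose that $\psi_n\le C\log n$ for some $C$ and infinitely many $n$. Let $n$ be a large integer of this kind and $\ell=\lfloor\sqrt n\rfloor$. One of the intervals $[i\ell,(i+1)\ell]$, $1\le i<\ell$, say $[m,m+\ell]$, satisfies $\psi_{m+\ell}\le\psi_m+1$. By \eqref{eq-parseval},
\[
\ell\,e^{(2-o(1))\psi_m}\le\sum_{k=m}^{m+\ell}|a_k|^2\le e^{(2+o(1))(\psi_m+1)}.
\]
Hence $\log\ell\le3+o(\psi_m)=o(\log n)$, which is impossible.
\end{proof}

\section{Taylor polynomials on the unit circle}\label{sec-circle}

We now show that a subsequence of the Taylor polynomials of an Abel universal function can follow any prescribed sequence of functions, while all the other Taylor polynomials stay near $\infty$.

\begin{theorem}\label{thm-circle}
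For $j\ge1$, let $L_j\subsetneq\T$ be a non-empty compact set and let $g_j\in C(L_j)$. There exist $f\in\UU_A(\D,\rho)$ and integers $n_j$, with $n_0=0$ and $n_j>n_{j-1}+1$, such that for every $j\ge1$
\[
\|S_{n_j}(f)-g_j\|_{L_j}\le2^{-j}\quad\text{and}\quad|S_n(f)|\ge j\text{ on }L_j\text{ for }n_{j-1}<n<n_j.
\]
\end{theorem}

The basic observation is that a small change of one coefficient makes any polynomial large on the whole circle. The size of the change does not depend on the size of the polynomial.

\begin{lemma}\label{lem-avoid}
Let $n\ge1$, $M>0$, and let $P$ be a polynomial of degree at most $n$. There exists $c\in\C$ with $|c|\le12nM$ such that $|P(\zeta)+c\zeta^n|\ge M$ for all $\zeta\in\T$.
\end{lemma}

\begin{proof}
We may assume that $M=1$. Put $\Gamma(\theta)=-e^{-in\theta}P(e^{i\theta})$ and $N=4n$. Consider the $N^2$ open discs of radius $1$ centred at $2(p+iq)$, where $p,q\in\{0,\dots,N-1\}$. Their centres have modulus less than $12n$, so it is enough to show that $\Gamma$ misses one of the discs.

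The $2(N-1)$ lines $\operatorname{Re}w=s$ and $\operatorname{Im}w=s$, $s=1,3,\dots,2N-3$, meet none of the discs and separate any two of them. If $\Gamma$ visits every disc, then $\Gamma(\theta)$ lies on the union of these lines for at least $N^2-1$ values of $\theta\in[0,2\pi)$, and no line contains the whole curve. But $\operatorname{Re}\Gamma$ and $\operatorname{Im}\Gamma$ are trigonometric polynomials of degree at most $n$, so each line accounts for at most $2n$ of these values. Thus $N^2-1\le4n(N-1)$, that is, $N+1\le4n$, a contradiction.
\end{proof}

The proof of Theorem \ref{thm-circle} alternates between two steps. The first one takes care of the dilates.

\begin{lemma}\label{lem-abel}
Let $P$ be a polynomial of degree at most $N$ with $|P|\ge M>0$ on $\T$. Let $0<r<R<1$ and $\e>0$, let $K\subsetneq\T$ be compact, and let $\vp\in C(K)$. There is a polynomial $Q$ with $S_N(Q)=P$ such that
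\begin{itemize}
\item[(i)] $\|Q-P\|_{r\overline\D}\le\e$ and $|Q(R\zeta)-\vp(\zeta)|\le\e$ for $\zeta\in K$;
\item[(ii)] $|S_k(Q)|\ge M$ on $\T$ for all $k\ge N$, and $|Q|\ge M+1$ on $\T$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $A=12(M+1)$ and choose $t>N$ with $A\sum_{k\ge t}kR^k\le\e/2$. By (M2), there is a polynomial $h$ divisible by $z^t$ such that $P+h$ satisfies (i) with $\e/2$ in place of $\e$. Fix $n\ge\max\{t,\deg h\}$. For $k=t,\dots,n$ in turn, Lemma \ref{lem-avoid} gives $c_k$ with $|c_k|\le Ak$ such that
\[
\Big|S_k(P+h)+\sum_{i=t}^kc_iz^i\Big|\ge M+1\quad\text{on }\T.
\]
Let $Q=P+h+\sum_{k=t}^nc_kz^k$. Then (i) holds by the choice of $t$, and (ii) holds because $S_k(Q)=P$ for $N\le k<t$.
\end{proof}

In the second step, the partial sums stay large until they jump to the target with a single term. The corrections must now add up to something small on part of $\T$. We therefore replace monomials by monic polynomials that are small there, and choose their multipliers from the top degree downwards.

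\begin{lemma}\label{lem-jump}
Let $P$ be a polynomial of degree at most $N$ with $|P|\ge M>0$ on $\T$. Let $r,\e\in(0,1)$, let $L\subsetneq\T$ be compact and non-empty, and let $g\in C(L)$. There are an integer $n>N$ and a polynomial $Q$ of degree at most $n+1$, with $S_N(Q)=P$, such that
\begin{itemize}
\item[(i)] $\|Q-P\|_{r\overline\D}\le\e$ and $\|S_n(Q)-g\|_L\le\e$;
\item[(ii)] $|S_k(Q)|\ge M$ on $L$ for $N\le k<n$, and $|Q|\ge M$ on $\T$.
\end{itemize}
\end{lemma}

\begin{proof}
By (M2), there is a polynomial $B$ with $B(0)=1$ and $|B(1/\zeta)|\le1/2$ for $\zeta\in L$. Let $d$ be its degree and $\beta\ge1$ the sum of the moduli of its coefficients. For $i\ge4d^2$, put
\[
B_i(z)=z^iB(1/z)^{\lfloor\sqrt i\rfloor}.
\]
This is a monic polynomial of degree $i$ that involves only powers $z^k$ with $k\ge i/2$. The moduli of its coefficients add up to at most $\beta^{\sqrt i}$, and $\|B_i\|_L\le2^{-\lfloor\sqrt i\rfloor}$.

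Let $A=12(M+1)$ and $\Lambda_t=\|P\|_\T+M+A\sum_{i=1}^{4t}i\beta^{\sqrt i}$. Since $\log\Lambda_t=O(\sqrt t)$, we can fix an integer $t>\max\{N,2d^2\}$ such that
\begin{equation}\label{eq-small}
\Lambda_tr^t\le\frac\e4,\qquad A\sum_{i>2t}i\beta^{\sqrt i}r^{i/2}\le\frac\e4,\qquad A\sum_{i>2t}i\,2^{-\lfloor\sqrt i\rfloor}\le\frac\e2.
\end{equation}
By (M2), there is a polynomial $h$ divisible by $z^{2t}$, with $\|h\|_{r\overline\D}\le\e/4$, such that $H=P+\Lambda_tz^t+h$ satisfies $\|H-g\|_L\le\e/2$. Fix $n>\max\{2t,\deg h\}$.

We choose $c_n,c_{n-1},\dots,c_{2t+1}$ in this order. Let $2t\le k<n$ and suppose that the $c_i$ with $k+2\le i\le n$ are known. The polynomial
\[
U_k=S_k\Big(H+\sum_{i=k+2}^nc_iB_i\Big)
\]
has degree at most $k$. By Lemma \ref{lem-avoid}, there is $c_{k+1}$ such that
\begin{equation}\label{eq-down}
|c_{k+1}|\le A(k+1)\quad\text{and}\quad|U_k-c_{k+1}z^{k+1}|\ge M+1\text{ on }\T.
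\end{equation}
Once all the $c_i$ are chosen, the same lemma gives $c$ with $|c|\le A(n+1)$ such that
\[
Q=H+\sum_{i=2t+1}^nc_iB_i+cz^{n+1}
\]
satisfies $|Q|\ge M$ on $\T$.

By \eqref{eq-small} and the choice of $h$, each of $\Lambda_tz^t$, $h$, $\sum_ic_iB_i$ and $cz^{n+1}$ is bounded by $\e/4$ on $r\overline\D$. Also $S_n(Q)=H+\sum_ic_iB_i$, and $\sum_i|c_i|\,\|B_i\|_L\le\e/2$. This proves (i).

For (ii), we distinguish three ranges. If $N\le k<t$, then $S_k(Q)=P$. If $t\le k<2t$, then
\[
S_k(Q)=P+\Lambda_tz^t+\sum_ic_iS_k(B_i),
\]
where only the indices $i<4t$ contribute. Hence $|S_k(Q)|\ge M$ on $\T$, by the definition of $\Lambda_t$. Finally, let $2t\le k<n$. Since $S_k(B_i)=B_i$ for $i\le k$ and $S_k(B_{k+1})=B_{k+1}-z^{k+1}$, we have
\[
S_k(Q)=U_k-c_{k+1}z^{k+1}+\sum_{i=2t+1}^{k+1}c_iB_i.
\]
By \eqref{eq-down}, this has modulus at least $M+1-\e/2\ge M$ on $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-circle}]
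We construct polynomials $P_j$ with $\deg P_j\le n_j+1$ and $|P_j|\ge j+1$ on $\T$, starting from $P_0=1$ and $n_0=0$. Given $P_{j-1}$, apply Lemma \ref{lem-abel} to it with
\[
N=n_{j-1}+1,\quad M=j,\quad(r,R)=(r_{j-1},r_j),\quad(K,\vp)=(K_j,\vp_j),\quad\e=2^{-j},
\]
and call the result $P_j^*$. Then apply Lemma \ref{lem-jump} to $P_j^*$ with
\[
N=\max\{n_{j-1}+1,\deg P_j^*\},\quad M=j+1,\quad r=r_j,\quad(L,g)=(L_j,g_j),\quad\e=2^{-j}.
\]
This gives $n_j>n_{j-1}+1$ and $P_j$.

We have $|P_j-P_{j-1}|\le2^{1-j}$ on $r_{j-1}\overline\D$, so $(P_j)_j$ converges in $H(\D)$ to a function $f$. Later steps do not alter the coefficients of index at most $n_j+1$, so $S_{n_j+1}(f)=P_j$. The assertions about the Taylor polynomials of $f$ now follow from the two lemmas. On $r_j\overline\D$ we have
\[
|f-P_j^*|\le2^{-j}+\sum_{i>j}2^{1-i}=3\cdot2^{-j}.
\]
Hence $\|f_{r_j}-\vp_j\|_{K_j}\le4\cdot2^{-j}$, and $f\in\UU_A(\D,\rho)$ by (M1).
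\end{proof}

\begin{cor}\label{cor-cluster}
Let $(g_j)_{j\ge1}$ be a sequence in $C(\T)$. There exist $f\in\UU_A(\D,\rho)$ and integers $n_j$, with $n_{j+1}>n_j+1$, such that at every $\zeta\in\T$
\begin{itemize}
\item[(i)] $S_{n_j}(f)(\zeta)-g_j(\zeta)\to0$ as $j\to\infty$;
\item[(ii)] $S_n(f)(\zeta)\to\infty$ as $n\to\infty$ outside $\{n_j:j\ge1\}$.
\end{itemize}
In particular, the cluster set of $(S_n(f)(\zeta))_n$ is the union of $\{\infty\}$ and the cluster set of $(g_j(\zeta))_j$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm-circle} with $L_j=\T\setminus\{e^{i\theta}:2^{-j}<\theta<2^{1-j}\}$. The omitted arcs are disjoint, so each point of $\T$ lies in all the sets $L_j$ with at most one exception.
\end{proof}

Conversely, the Taylor polynomials of an Abel universal function are continuous and form an unbounded sequence at each point of $\T$. So Corollary \ref{cor-cluster} accounts for every family of cluster sets that can occur. We single out two cases.

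\begin{cor}\label{cor-sets}
Let $E\subset\T$.
\begin{itemize}
\item[(a)] There exists $f\in\UU_A(\D,\rho)$ with $E=\{\zeta\in\T:S_n(f)(\zeta)\to\infty\}$ if and only if $E$ is an $F_{\sigma\delta}$ set.
\item[(b)] There exists $f\in\UU_A(\D,\rho)$ with $E=\{\zeta\in\T:(S_n(f)(\zeta))_n\text{ is dense in }\C\}$ if and only if $E$ is a $G_\delta$ set. In that case we can also have $S_n(f)\to\infty$ at every point of $\T\setminus E$.
\end{itemize}
\end{cor}

\begin{proof}
For any $f\in H(\D)$, the sets in (a) and (b) are respectively
\[
\bigcap_{M\in\N}\bigcup_{N\in\N}\bigcap_{n\ge N}\{\zeta:|S_n(f)(\zeta)|\ge M\}\quad\text{and}\quad\bigcap_V\bigcup_n\{\zeta:S_n(f)(\zeta)\in V\},
\]
where $V$ runs through a countable base of open discs. This proves necessity.

For sufficiency, by Corollary \ref{cor-cluster} it is enough to find continuous functions $g_j$ with the required behaviour. Constructions of this kind go back to Hahn and Sierpi\'nski; we give the details. Fix a continuous function $\kappa:\R\to[0,1]$ that equals $1$ on $[0,1]$ and vanishes outside $(-1,2)$. For a closed set $X\subset\T$ and $l\in\N$, define $v_{X,l}\in C(\T)$ by
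\[
v_{X,l}(\zeta)=\kappa\Big(\frac1{\operatorname{dist}(\zeta,X)}-l\Big)\quad(\zeta\notin X),\qquad v_{X,l}(\zeta)=0\quad(\zeta\in X),
\]
with the convention $\operatorname{dist}(\zeta,\emptyset)=1$. Let $X_1\subset X_2\subset\cdots$ be closed sets with union $Y$. If $\zeta\in Y$, then $v_{X_i,l}(\zeta)\ne0$ for only finitely many pairs $(i,l)$. If $\zeta\notin Y$, then for every $i$ there is an $l$ with $v_{X_i,l}(\zeta)=1$.

(a) Write $E=\bigcap_{m\ge1}\bigcup_{i\ge1}X_{m,i}$, with $X_{m,i}$ closed and increasing in $i$. Enumerate the triples $(m,i,l)$, and for the $j$-th triple put $g_j=m+j(1-v_{X_{m,i},l})$. If $\zeta\notin E$, then for some $m$ we have $g_j(\zeta)=m$ infinitely often. If $\zeta\in E$ and $M>0$, then $g_j(\zeta)\le M$ forces $m\le M$ and also either $j\le M$ or $v_{X_{m,i},l}(\zeta)\ne0$. This happens for only finitely many $j$, so $g_j(\zeta)\to\infty$.

(b) Write $\T\setminus E=\bigcup_iX_i$, with $X_i$ closed and increasing, and let $(w_i)_i$ be dense in $\C$. Enumerate the pairs $(i,l)$, and for the $j$-th pair put $g_j=w_iv_{X_i,l}+j(1-v_{X_i,l})$. If $\zeta\in E$, then $(g_j(\zeta))_j$ takes every value $w_i$, so its cluster set is $\C\cup\{\infty\}$. If $\zeta\notin E$, then $g_j(\zeta)=j$ for all large $j$.
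\end{proof}

\begin{remark}\label{rem-beyond}
Conclusions (i) and (ii) of Corollary \ref{cor-cluster} cannot be extended to $\T\cup R\T$ with $R>1$, even for $g_j=0$ and without Abel universality. Suppose that $S_{n_j}(f)\to0$ pointwise on $R\T$. The compact sets $\{z\in R\T:|S_{n_j}(f)(z)|\le1\text{ for all }j\ge i\}$ increase to $R\T$, so one of them has logarithmic capacity $c>1$. A monic polynomial of degree $n$ has norm at least $c^n$ on that set (see \cite[Chapter 5]{Ra} for both facts). Hence $|a_{n_j}|\le c^{-n_j}$ for large $j$, and $S_{n_j}(f)-S_{n_j-1}(f)\to0$ on $\T$. This is incompatible with (i) and (ii).
\end{remark}

\section{Further developments}\label{sec-further}

Let $M(r,f)=\max_{|z|=r}|f(z)|$. Every Abel universal function satisfies
\[
\int_0^1\log^+\log^+M(r,f)\,dr=\infty
\]
(see \cite{Ch,CMM}). The first question at the end of \cite[Section 3]{CMM} asks whether this is sharp for arbitrary increasing majorants. The results of Section \ref{sec-outside} show that it is. They also show that uniform divergence of the Taylor polynomials is possible under any such majorant that grows faster than all powers of $1/(1-r)$.

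\begin{cor}
Let $w:[0,1)\to[1,\infty)$ be non-decreasing, with $\int_0^1\log^+\log^+w(r)\,dr=\infty$. There exists $f\in\UU_A(\D,\rho)$ such that $M(r,f)\le w(r)$ for $0\le r<1$. If moreover $\log w(r)/\log\frac1{1-r}\to\infty$ as $r\to1$, then $f$ can be chosen so that $S_n(f)\to\infty$ uniformly on $\C\setminus\D$.
\end{cor}

\begin{proof}
As is usual, we pass to the Legendre transform
\[
u_k=\inf_{y>0}\big(\log w(e^{-y})+ky\big),\quad k\in\N.
\]
This sequence is non-negative, non-decreasing, concave and $o(k)$, so $u_{k+1}-u_k\to0$. We have $r^k\le e^{-u_k}w(r)$ for $k\ge1$ and $0\le r<1$. Hence, if $f=\sum_ka_kz^k\in\UU_A(\D,\rho)$ and
\begin{equation}\label{eq-l1}
\sum_k|a_k|e^{-u_k}<\infty,
\end{equation}
then for small $c>0$ the function $c(f-a_0)\in\UU_A(\D,\rho)$ has the required majorant.

The set $\{y\in(0,1):\log w(e^{-y})\ge k\}$ is empty or an interval with left endpoint $0$. Let $y_k$ be its length. Considering $y<y_k$ and $y\ge y_k$ separately, we get $u_k\ge ky_k$. Since $\sum_{1\le k\le x}1/k\ge\log^+x$, it follows that
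\[
\sum_{k\ge1}\frac{u_k}{k^2}\ge\sum_{k\ge1}\frac{y_k}k\ge\int_0^1\log^+\log w(e^{-y})\,dy=\infty.
\]
So $W_k=e^{u_k}$ is a weight. Run the induction in the proof of Proposition \ref{prop-main} with this weight and with every $\lambda_j$ replaced by $0$. Admissibility is not needed, because each $F_j$ is now a polynomial and the series in \eqref{eq-tail} converges as $u_k=o(k)$. We obtain $f=\sum_kb_kz^k\in\UU_A(\D,\rho)$ satisfying \eqref{eq-l1}, which proves the first assertion.

Under the additional hypothesis, the bound $u_k\ge\min\{\sqrt k,\log w(e^{-1/\sqrt k})\}$ shows that $u_k/\log k\to\infty$. Theorem \ref{thm-rates}, with $\psi_k=1+u_k/2$, gives $f\in\UU_A(\D,\rho)$ whose Taylor polynomials tend to $\infty$ uniformly on $\C\setminus\D$. The same is then true of $c(f-a_0)$. By \eqref{eq-parseval}, $|a_k|\le e^{3u_k/4}$ for large $k$, so \eqref{eq-l1} holds.
\end{proof}

Two problems are not settled by our methods.

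\begin{questions}
(i) Which subsets of $\C\setminus\D$ have the form $\{z:S_n(f)(z)\to\infty\}$ with $f\in\UU_A(\D)$? Remark \ref{rem-beyond} shows that the argument of Section \ref{sec-circle} does not extend directly.

(ii) Which sequences $(\psi_n)_n$ occur in \eqref{eq-rate} for Abel universal functions when the regularity assumption $\psi_{n+1}-\psi_n\to0$ is dropped?
\end{questions}

\end{document}
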